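\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Nr}{\mathsf{N}}
\newcommand{\Br}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}

\title[Wess--Zumino--Witten models of higher rank]{Probabilistic construction of the $SL_{r+1}(\C)/SU(r+1)$ Wess--Zumino--Witten models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wess--Zumino--Witten models with target $SL_{r+1}(\C)/SU(r+1)$ were introduced in the 1980s through a formal path integral, which was recently made rigorous for $r=1$. We construct them on the Riemann sphere for every rank $r$ and every level $\mathsf k>r+2$. The field is built from iterated integrals of white noises whose intensities are the negatively correlated chaos measures of Toda theory. We find necessary and sufficient Seiberg bounds for the correlation functions. We then prove that they are conformally covariant, invariant under the whole group $SL_{r+1}(\C)$, and solutions of the Knizhnik--Zamolodchikov equations.
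\end{abstract}
\maketitle

\section{Introduction}

\subsection{Non-compact Wess--Zumino--Witten models in physics}
In 1984 Witten \cite{Wi} showed that a topological term can make the sigma model on a compact group conformally invariant. In the same year Knizhnik and Zamolodchikov (KZ) \cite{KZ} used the current algebra of this Wess--Zumino--Witten (WZW) model to derive differential equations for its correlation functions. A non-compact version arose in the work of Gaw\c{e}dzki and Kupiainen on coset theories \cite{GK}. Its field $h$ takes values in $SL_{r+1}(\C)/SU(r+1)$, the space of positive Hermitian matrices of determinant one. This model governs the scalar product of conformal blocks of the compact theory \cite{FGK}. For $r=1$ its target is the hyperbolic space $\mathbb H^3$, and it is one of the basic non-rational conformal field theories \cite{Te}.

Write $h=ne^{\gamma\phi}n^*$, with $n$ upper unitriangular and $\phi$ real, diagonal and traceless. At level $\mathsf k$ the model is the formal measure $e^{-S(h)}Dh$, where
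\begin{equation}\label{action}
S(h)=\frac{\mathsf k}{2\pi}\int_\C\Big(\gamma^2|\partial\phi|^2+2\sum_{a<b}e^{-\gamma(\phi^a-\phi^b)}\,|(n^{-1}\bar\partial n)_{ab}|^2\Big)d^2z,
\qquad \gamma^2=\frac{2}{\mathsf k-r-1}.
\end{equation}
It should be invariant under $h\mapsto ghg^*$ for all $g\in\Gr=SL_{r+1}(\C)$, although these coordinates only display the upper triangular subgroup.

For $r=1$, Ribault and Teschner \cite{RT} expressed the correlation functions through those of Liouville theory. This reduction has no direct analogue in higher rank. Already for $r=2$, Ribault \cite{Ri} found that the KZ equations match their $W$-algebra counterparts only at the critical level.

\subsection{A construction in all ranks}
Liouville theory was constructed from the Gaussian Free Field (GFF) and Gaussian Multiplicative Chaos (GMC) by David, Kupiainen, Rhodes and Vargas \cite{DKRV}. The work closest to ours is that of Guillarmou, Kupiainen and Rhodes \cite{GKR}. They constructed the model \eqref{action} for $r=1$, on closed surfaces of any genus, and proved its correspondence with Liouville theory. In that case $n$ has one non-trivial entry, which is Gaussian given $\phi$. To our knowledge no construction was available for $r\ge2$, where $n$ has to solve a singular equation $\bar\partial n=\pi n\xi$ with multiplicative noise.

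We treat this equation with the idea behind the construction of Toda theories by Cercl\'e, Rhodes and Vargas \cite{CRV}. A single vector-valued GFF produces one GMC measure $M_i$ for each simple root, insertions become deterministic shifts of this field, and neighbouring measures are negatively correlated. In \cite{CRV} the last fact yields a moment bound. Here it is the reason why the field exists. Indeed, we take the $M_i$ as the intensities of the noise. Solving for $n$ then requires local finiteness of
\[
\iint\frac{M_i(dy)M_{i+1}(dy')}{|y-y'|^2}.
\]
This integral diverges for Lebesgue measure, but negative correlation supplies a factor $|y-y'|^{\gamma^2}$ in its expectation.

The primary fields are the products $e^{\ps{\alpha,\phi(z)}}f(n(z))$, where $f$ is a function of weight $\alpha$, that is, a vector in a principal series representation of $\Gr$. We write $\ps{f}_{\bm z,\bm\alpha}$ for the correlation of $m$ such fields, $f$ now being a function of $m$ variables. Precise definitions are given in Sections \ref{sec:back} and \ref{sec:def}. Below, $e_i$ and $\omega_i$ are the simple roots and fundamental weights, $\rho=\sum_i\omega_i$, and
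\[
Q=\gamma\rho,\qquad \Delta_\alpha=\ps{\tfrac\alpha2,Q-\tfrac\alpha2}.
\]

\begin{theorem}\label{main}
Let $r\ge1$ and $\gamma\in(0,\sqrt2)$, that is, $\mathsf k>r+2$. Let $z_1,\dots,z_m\in\C$, $m\ge2$, be distinct points with real weights $\alpha_1,\dots,\alpha_m$.
\begin{description}
\item[1. (Seiberg bounds)] The Wiener integrals defining $n(z_1),\dots,n(z_m)$ exist if and only if
\begin{equation}\label{S1}
\ps{\alpha_k-Q,e_i}<0\quad\text{for all }k,i.
\end{equation}
In that case $\ps{\cdot}_{\bm z,\bm\alpha}$ is given by a non-zero absolutely continuous measure. It is finite on all continuous functions of weight $\bm\alpha$ if and only if
\begin{equation}\label{S2}
\Big\langle\sum_k\alpha_k-2Q,\omega_i\Big\rangle>0\quad\text{for all }i.
\end{equation}
\item[2. (Conformal covariance)] Assume \eqref{S1}. For every measurable $f\ge0$ of weight $\bm\alpha$ and every M\"obius map $\psi$ that is finite at the $z_k$,
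\[
\ps{f}_{\psi(\bm z),\bm\alpha}=\prod_k|\psi'(z_k)|^{-2\Delta_{\alpha_k}}\ps{f}_{\bm z,\bm\alpha}.
\]
\item[3. (Global symmetry)] Assume \eqref{S1}. For the same $f$ and every $g\in SL_{r+1}(\C)$,
\[
\ps{f(g\,\cdot,\dots,g\,\cdot)}_{\bm z,\bm\alpha}=\ps{f}_{\bm z,\bm\alpha}.
\]
\item[4. (KZ equations)] Assume \eqref{S1} and \eqref{S2}, and let $f$ be smooth of weight $\bm\alpha$. Then $\ps{f}_{\bm z,\bm\alpha}$ is smooth in $\bm z$ and, with $\Omega_{kl}$ the split Casimir operator,
\[
\partial_{z_k}\ps{f}_{\bm z,\bm\alpha}=-\frac1{\mathsf k-r-1}\sum_{l\ne k}\frac{\ps{\Omega_{kl}f}_{\bm z,\bm\alpha}}{z_k-z_l},\qquad 1\le k\le m.
\]
The complex conjugate equations hold as well.
\end{description}
\end{theorem}

As with any formal path integral, the passage from \eqref{action} to a definition is heuristic. The theorem concerns the object so defined, and shows that it has the conformal weights, the symmetry and the KZ equations prescribed by the current algebra of level $-\mathsf k$.

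The new content is the case $r\ge2$. For $r=1$ the construction is due to \cite{GKR}, and the correspondence with Liouville theory relates items 3 and 4 to BPZ equations, which were first proved probabilistically in \cite{KRV1}.

\begin{remark}
Items 2 and 3 allow all the weights to vanish. We thus obtain a field on the sphere with values in the flag manifold of $\C^{r+1}$, whose finite-dimensional distributions (of infinite mass) are invariant under M\"obius maps of the source and under $SL_{r+1}(\C)$ on the target.
\end{remark}

\subsection{Future directions}
We only treat the sphere and type $A$. In other types a given noise occurs several times in the same iterated integral, so the bounds of Section \ref{sec:mom} would have to be replaced. We also leave open the computation of the three-point functions and their continuation to the unitary principal series.

\section{Background and notations}\label{sec:back}

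\subsection{The group and its principal series}
Let $\mathfrak a$ be the space of real traceless matrices $c=\mathrm{diag}(c^1,\dots,c^{r+1})$, with $\ps{c,c'}=\mathrm{tr}(cc')$. The simple roots are given by $\ps{e_i,c}=c^i-c^{i+1}$ and $(\omega_i)$ is the dual basis. Thus $2\ps{\rho,c}=\sum_{a<b}(c^a-c^b)$, and $\ps{e_i,e_j}$ equals $2$, $-1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger. We write $E_i$ for the matrix unit at position $(i,i+1)$, $\Nr\subset\Gr$ for the upper unitriangular group and $\Br\subset\Gr$ for the lower triangular group.

A function $f$ on $\Gr$ has \emph{weight} $\alpha\in\mathfrak a$ if
\[
f(gb)=f(g)\prod_a|b_{aa}|^{2\alpha^a/\gamma}\qquad(b\in\Br).
\]
The smooth functions of weight $\alpha$ form a representation $I_\alpha$ of $\Gr$ under left translations. It has no proper non-zero closed invariant subspace when none of the numbers $(\alpha^a-\alpha^b)/\gamma$, $a\neq b$, is an integer \cite{PRV}.

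A function on $\Gr^m$ has weight $\bm\alpha$ if it has weight $\alpha_k$ in its $k$-th variable, and we write $f^g=f(g\,\cdot,\dots,g\,\cdot)$. Any function on $\Nr^m$ extends to a function of weight $\bm\alpha$ vanishing outside $(\Nr\Br)^m$. The diagonal translates of this open set cover $\Gr^m$, and $\Gr/\Br$ is compact. A partition of unity therefore gives the following.

\smallskip\noindent
\textbf{(P)} \emph{Every continuous (resp.\ smooth) function of weight $\bm\alpha$ is a finite sum of translates $f^g$ with $f\in C_c(\Nr^m)$ (resp.\ $C_c^\infty(\Nr^m)$).}
\smallskip

For $A\in\mathfrak{sl}_{r+1}(\C)$ let $A^{(k)}f$ be the Wirtinger derivative $\partial_\tau$ at $\tau=0$ of $f(\dots,e^{\tau A}g_k,\dots)$. Set $\Omega_{kl}=\sum A^{(k)}A'^{(l)}$, where $A,A'$ run over dual bases for the trace form. The operators $\bar\Omega_{kl}$ are defined with $\partial_{\bar\tau}$. All of them commute with $f\mapsto f^g$, and the Casimir $\Omega_{kk}$ acts as the scalar $-4\Delta_{\alpha_k}/\gamma^2$.

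\subsection{Probabilistic reading of the path integral}
This paragraph is only motivation. Given $\phi$, the action \eqref{action} makes the entries of $n^{-1}\bar\partial n$ independent white noises. Their normalising determinant shifts $\mathsf k$ to $\mathsf k-r-1$ and produces the background charge $Q=\gamma\rho$ (see \cite{GK,FGK}), so that $\phi$ is a GFF. With a cut-off $\eps$, the intensities attached to the simple roots must be multiplied by $\eps^{\gamma^2}$, which amounts to shifting $\phi$ by $\gamma\rho\ln\eps$. A root of height $j\ge2$ then receives the factor $\eps^{j\gamma^2}$, and its noise vanishes in the limit. We therefore keep one noise per simple root.

\subsubsection{The Gaussian field}
Let $u(y)=\frac12\ln(1+|y|^2)-\frac14$ and
\[
G(y,y')=-\ln|y-y'|+u(y)+u(y')=-\ln d(y,y')-\tfrac12,
\]
where $d\le1$ is the chordal distance. Let $X$ be the $\mathfrak a$-valued GFF with zero mean on the round sphere, whose orthonormal coordinates are independent with covariance $G$. Given marked points $\bm z$ with weights $\bm\alpha$, some of which may vanish, set
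\[
\bm s=\frac{\sum_k\alpha_k-2Q}{\gamma},\qquad s_i=\ps{\bm s,\omega_i},\qquad \nu_{k,i}=\frac{\ps{\alpha_k,e_i}}\gamma .
\]
The Seiberg bounds read $\nu_{k,i}<1$ and $s_i>0$. Following \cite{DKRV,CRV}, we absorb the insertions $e^{\ps{\alpha_k,\phi(z_k)}}$ by the Girsanov theorem. This leads us to define $\mathbf P_{\bm z,\bm\alpha}$ as the law of
\begin{equation}\label{field}
\phi=X+c+\gamma\bm s\,u-\sum_k\alpha_k\ln|\cdot-z_k|
\quad\text{under}\quad
\prod_{k<l}|z_k-z_l|^{-\ps{\alpha_k,\alpha_l}}\,e^{\gamma\ps{\bm s,c}}\,dc\;\Pb(dX).
\end{equation}
We write $\mathbf E$ for integrals against this infinite measure, and $\E$ for expectations at fixed $c$.

\subsubsection{Chaos measures and white noises}
For $\beta\in\mathfrak a$ with $|\beta|<2$, let $V_\beta(dy)=\lim\eps^{|\beta|^2/2}e^{\ps{\beta,\phi_\eps(y)}}d^2y$ on $\C\setminus\{z_1,\dots,z_m\}$, where $\phi_\eps$ is the circle average. The standard facts on these measures that we need are listed in the Appendix. The Girsanov theorem, followed by a shift of $c$ by $\beta u(y)$, gives
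\begin{equation}\label{palm}
\mathbf P_{\bm z,\bm\alpha}(d\phi)\,V_\beta(dy)=\mathbf P_{(\bm z,y),(\bm\alpha,\beta)}(d\phi)\,d^2y .
\end{equation}
This formula can be iterated, since the measures have no atoms. With colons denoting Wick ordering, we set
\begin{equation}\label{Mi}
M_i(dy)=V_{\gamma e_i}(dy)=e^{\gamma\ps{e_i,c}}\prod_k\Big(\frac{e^{u(y)}}{|y-z_k|}\Big)^{\gamma^2\nu_{k,i}}:\!e^{\gamma\ps{e_i,X(y)}}\!:d^2y .
\end{equation}

Given $\phi$, let $\xi_1,\dots,\xi_r$ be independent complex white noises of intensities $M_1,\dots,M_r$. Thus $\xi_i(h)$ is linear in $h\in L^2(M_i)$ and is a rotation invariant Gaussian of variance $\int|h|^2dM_i$. We only integrate against products of \emph{distinct} noises. Such a multiple integral is the isometric extension to $L^2(\bigotimes M_i)$ of $\bigotimes h_i\mapsto\prod\xi_i(h_i)$. In particular it can be computed one noise at a time, in any order.

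Throughout, $C$ and $\theta$ denote positive constants that may change from line to line.

\section{Definition and existence of the correlation functions}\label{sec:def}

\subsection{The unipotent field}
For $p\ne q$ consider the kernels, familiar from integral solutions of the KZ equations \cite{SV},
\[
K_{p,q}(y_1,\dots,y_l)=\frac{q-p}{(y_1-p)(y_2-y_1)\cdots(q-y_l)},\qquad K_{p,q}(\emptyset)=1.
\]
For marked points $p\neq q$ define $U(p,q)\in\Nr$ by
\begin{equation}\label{U}
U_{ab}(p,q)=\int K_{p,q}(y_a,\dots,y_{b-1})\,\xi_a(dy_a)\cdots\xi_{b-1}(dy_{b-1}),\qquad a<b,
\end{equation}
and set $U(p,p)=1$. This is the Picard series for $\bar\partial_qU=\pi U\sum_i\xi_iE_i$.

Under \eqref{S1} the kernels are almost surely square integrable, by Lemma \ref{upper} below. If instead $\nu_{k,i}\ge1$ for some $k,i$, then $K_{z_k,q}\notin L^2(M_i)$ almost surely by fact (A3). This proves the first assertion of Theorem \ref{main}.

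Let $z$ be a third point, $v(y)=1/(y-z)$, $y_{a-1}=p$ and $y_b=q$. For $a\le j\le b$ we have
\begin{equation}\label{split}
K_{p,z}(y_a,\dots,y_{j-1})\,K_{z,q}(y_j,\dots,y_{b-1})=\frac{v(y_j)-v(y_{j-1})}{v(q)-v(p)}\,K_{p,q}(y_a,\dots,y_{b-1}).
\end{equation}
Summing over $j$ gives $U(p,z)U(z,q)=U(p,q)$ for distinct marked points. The case $p=q$ follows by adding a marked point of weight zero.

We now give $n(z_1)$ the Haar measure of $\Nr$, independently of the other variables, and set $n(z_k)=n(z_1)U(z_1,z_k)$. The \emph{correlation function} is
\begin{equation}\label{corr}
\ps{f}_{\bm z,\bm\alpha}=\mathbf E_{\bm z,\bm\alpha}\big[f(n(z_1),\dots,n(z_m))\big].
\end{equation}
The Haar measure is right invariant, so any other marked point could play the role of $z_1$.

\subsection{The Seiberg bounds}
Let $Y_{ab}=(U_{ab}(z_1,z_k))_{k\ge2}\in\C^{m-1}$, computed at $c=0$. For general $c$ this vector is multiplied by $e^{\gamma(c^a-c^b)/2}$. Absolute continuity of \eqref{corr} follows from Lemma \ref{lower}.

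Assume \eqref{S1} and \eqref{S2}, and let $f\in C_c(\Nr^m)$. On the support of $f$, the matrix $n(z_1)$ is bounded and $|Y_{ab}|\le Ce^{-\gamma(c^a-c^b)/2}$. Apply Lemma \ref{lower} to the pairs with $c^a>c^b$. For any $\eta\in(0,1)$, the integrand of the $dc$ integral in $\ps{|f|}_{\bm z,\bm\alpha}$ is at most
\begin{equation}\label{cint}
C\exp\Big(\gamma\ps{\bm s,c}-(1-\eta)\gamma(m-1)\sum_{a<b}(c^a-c^b)_+\Big).
\end{equation}
Let $c_*$ be the increasing rearrangement of $c$. The sum in \eqref{cint} equals $\ps{\rho,c-c_*}$, and
\[
\ps{\bm s,c}-(m-1)\ps{\rho,c-c_*}=\sum_is_i\ps{e_i,c_*}-\Big\langle\rho+\sum_k\frac{Q-\alpha_k}\gamma,\;c-c_*\Big\rangle .
\]
The first term on the right is at most $-\theta|c|$ by \eqref{S2}. By \eqref{S1}, the first vector in the last bracket has decreasing entries, so this bracket is non-negative by the rearrangement inequality. For small $\eta$, \eqref{cint} is therefore at most $Ce^{-\theta|c|}$.

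Hence $\ps{|f|}_{\bm z,\bm\alpha}$ is finite, locally uniformly in $(\bm z,\bm\alpha)$. This extends to all continuous $f$ of weight $\bm\alpha$, locally uniformly in $\bm z$, by (P) and item 3. The proof of item 3 only uses finiteness for compactly supported $f$.

Conversely, let $0\le f\in C_c(\Nr^m)$ be positive at $(1,\dots,1)$. If $R$ is large, the integrand is at least $\theta\exp(\gamma\sum_js_j\ps{e_j,c})$ on the cone where $\ps{e_j,c}\le-R$ for all $j$. Its integral diverges as soon as one $s_i$ is non-positive. This proves item 1.

\subsection{Conformal covariance}
We follow \cite{DKRV,CRV}. Let $\sigma=u\circ\psi-u-\frac12\ln|\psi'|$, so that $G(\psi y,\psi y')=G(y,y')+\sigma(y)+\sigma(y')$. Let $\sigma_0$ and $X_0$ be the spherical means of $\sigma$ and $X\circ\psi$. Then $X'=X\circ\psi-X_0$ has the law of $X$. In each coordinate, $X_0$ has variance $2\sigma_0$ and covariance $\sigma-\sigma_0$ with $X'$.

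If $\phi$ is the field \eqref{field} with marked points $\psi(\bm z)$, then
\[
\tilde\phi:=\phi\circ\psi+Q\ln|\psi'|=X'+\gamma\bm s(\sigma-\sigma_0)+c'+\gamma\bm s\,u-\sum_k\alpha_k\ln|\cdot-z_k|,
\]
where $c'=c+X_0+\gamma\bm s\sigma_0-\frac12\sum_k\alpha_k\ln|\psi'(z_k)|$. Changing variable from $c$ to $c'$ produces the Girsanov weight $e^{-\gamma\ps{\bm s,X_0}-\gamma^2|\bm s|^2\sigma_0}$, which removes the term $\gamma\bm s(\sigma-\sigma_0)$. Together with the prefactor in \eqref{field}, it also produces $|\psi'(z_k)|$ to the power
\[
\tfrac12\Big\langle\alpha_k,\gamma\bm s-\sum_{l\ne k}\alpha_l\Big\rangle=-2\Delta_{\alpha_k}.
\]
So $\tilde\phi$ has law $\prod_k|\psi'(z_k)|^{-2\Delta_{\alpha_k}}\mathbf P_{\bm z,\bm\alpha}$.

By (A2) the chaos measures of $\tilde\phi$ are $|\psi'|^{-2}\psi^*M_i$. These are the intensities of the noises $\tilde\xi_i(h)=\xi_i((h/\psi')\circ\psi^{-1})$. Finally,
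\[
K_{\psi p,\psi q}(\psi y_1,\dots,\psi y_l)\prod_j\psi'(y_j)=K_{p,q}(y_1,\dots,y_l),
\]
so the matrices built from $\tilde\xi$ satisfy $\tilde U(p,q)=U(\psi p,\psi q)$. Item 2 follows.

\section{The global symmetry}

The group $\Gr$ is generated by the $r$ copies of $SL_2(\C)$ attached to the simple roots. We prove invariance in rank one, deduce from it how the other chaos measures transform, and then treat each copy in turn. For $g\in SL_2(\C)$ we write $g(x)$ for the associated M\"obius map, so that $g'(x)=(g_{21}x+g_{22})^{-2}$.

\subsection{A Ward identity in rank one}

\begin{proposition}\label{rankone}
Let $r=1$, $w_k=n_{12}(z_k)$ and $\nu_k=\nu_{k,1}<1$. Assume that $s=\frac12\sum_k\nu_k-1$ is positive. Then for all measurable $f\ge0$ on $\C^m$ and all $g\in SL_2(\C)$,
\[
\mathbf E\Big[f(g(w_1),\dots,g(w_m))\prod_k|g'(w_k)|^{\nu_k}\Big]=\mathbf E[f(w_1,\dots,w_m)].
\]
\end{proposition}

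The proof is a Gaussian integration by parts in the spirit of \cite{KRV1}. It is the probabilistic form of the fact that the screening operator of the Wakimoto realisation commutes with the currents up to a total derivative \cite{FF}.

\begin{proof}
Translation invariance is clear. It suffices to show that
\begin{equation}\label{ward}
\mathbf E[(\mathcal Kf)(w_1,\dots,w_m)]=0\quad\text{for }f\in C_c^\infty(\C^m),\qquad \mathcal K=\sum_k(x_k^2\partial_{x_k}+\nu_kx_k).
\end{equation}
Indeed, $\mathcal K$ and its conjugate generate the maps $x\mapsto x/(1-tx)$, $t\in\C$, which together with translations generate the M\"obius group. If $f$ is supported near one point, we can integrate \eqref{ward} along a path in $t$ on which the support of the transformed function stays bounded. A partition of unity concludes, because the hyperplanes $\{w_k=\mathrm{const}\}$ are null.

\emph{Fourier transform.} Let $Z$ be the measure $M_1$ at $c=0$. For $\mu\in\C^m$ and $0\le\chi\le1$ put
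\[
R(y)=\sum_k\frac{\mu_k}{y-z_k},\qquad \Theta=\int|R|^2\chi\,dZ,\qquad H_\chi(\mu)=\E[\Theta^{-s}].
\]
Fix $m$ disjoint closed discs avoiding the $z_k$, and only consider $\chi\ge\frac12$ on these discs. For $\mu\neq0$ the function $R$ has fewer than $m$ zeros. By compactness, $\Theta\ge\Lambda|\mu|^2$, where $\Lambda$ is a constant times the smallest $Z$-mass of the discs. It has all negative moments.

Let $\Pi=\{\sum\mu_k=0\}$. For $\mu\in\Pi$ we have $\sum\mu_kw_k=-\xi_1(R)$. Write $f(x)=\int\hat f(\mu)e^{\mu\cdot x-\bar\mu\cdot\bar x}d\mu$ and integrate over $w_1$, $\xi_1$ and $c$. This gives
\[
\mathbf E[f]=\mathrm{const}\int_\Pi\hat f\,H_1,
\]
and the integral converges absolutely because $2s<m-2$. Therefore \eqref{ward} follows from
\[
\mathcal D(H_1\delta_\Pi)=0,\qquad \mathcal D=\sum_k(\mu_k\partial_{\mu_k}^2+\nu_k\partial_{\mu_k}),\qquad\delta_\Pi=\delta\Big(\sum\mu_k\Big).
\]

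\emph{Integration by parts.} Let $\chi$ be smooth, with compact support avoiding the $z_k$, and let $h=\bar R\chi$. By (A1), $H_\chi$ is $C^2$ on $\C^m\setminus\{0\}$. Partial fractions give
\begin{equation}\label{DH}
-\frac{\mathcal DH_\chi}s=\E\Big[\Theta^{-s-1}\!\int\sum_k\frac{\nu_kh(y)}{y-z_k}Z(dy)
+(s+1)\Theta^{-s-2}\!\iint h(y)h(y')\frac{R(y)-R(y')}{y-y'}Z(dy)Z(dy')\Big].
\end{equation}

Now smooth $X$ with a radial mollifier at scale $\eps$, so that $Z$ has a density. The covariance $G_\eps$ satisfies
\[
\partial_yG_\eps(y,y')=-\frac{\vartheta_\eps(y-y')}{2(y-y')}+\partial u_\eps(y),
\]
where $\vartheta_\eps$ is radial, takes values in $[0,1]$, and equals $1$ outside a disc of radius $O(\eps)$. By the Girsanov theorem,
\[
\varrho(y):=\E[\Theta^{-s-1}Z(y)]=\prod_k\Big(\frac{e^{u(y)}}{|y-z_k|}\Big)^{\gamma^2\nu_k}\E\Big[\Big(\int Rh\,e^{2\gamma^2G_\eps(y,\cdot)}dZ\Big)^{-s-1}\Big].
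\]
Differentiating, and using $\sum\nu_k=2(s+1)$, we find
\[
\partial\varrho=\Big(2\gamma^2(s+1)\,\partial(u-u_\eps)-\frac{\gamma^2}2\sum_k\frac{\nu_k}{y-z_k}\Big)\varrho
+\gamma^2(s+1)\,\E\Big[\Theta^{-s-2}Z(y)\int\frac{\vartheta_\eps(y-y')\,(Rh)(y')}{y-y'}Z(dy')\Big].
\]
Integrate against $h(y)$ and symmetrise the double integral in $(y,y')$, which makes its kernel bounded. We may then let $\eps\to0$, since $Z$ has no atoms and (A1) gives uniform integrability. The limit of $\int h\,\partial\varrho$ is $-\gamma^2/2$ times the right side of \eqref{DH}. On the other hand $\int h\,\partial\varrho=-\int\varrho\,\bar R\,\partial\chi$. Hence
\begin{equation}\label{err}
\mathcal DH_\chi=-\frac{2s}{\gamma^2}\,\E\Big[\Theta^{-s-1}\int\bar R\,\partial\chi\,dZ\Big].
\end{equation}

Next, $\mathcal D(H_\chi\delta_\Pi)=(\mathcal DH_\chi)\delta_\Pi$. Indeed, write $S=\sum\mu_k$ and use $S\partial_S^2\delta=-2\partial_S\delta$ and $\sum\mu_k\partial_{\mu_k}H_\chi=-sH_\chi$. Away from $\mu=0$, the two sides differ by $(-2-2s+\sum\nu_k)H_\chi\,\partial_S\delta=0$. Both are homogeneous of degree $-2s-3>-2m$, so they cannot differ by a distribution supported at $0$.

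\emph{Removing the cut-off.} Let $\mu\in\Pi$ and take $\chi=\chi_t\,\eta_\eps$, where
\[
\chi_t=\prod_k\frac{|y-z_k|^2}{|y-z_k|^2+t^2},\qquad
|\partial\ln\chi_t|\le\tau_t:=\sum_k\frac{t^2}{|y-z_k|(|y-z_k|^2+t^2)},
\]
and $\eta_\eps$ is a standard cut-off at distance $\eps$ from the $z_k$ and at radius $1/\eps$.

Since $G\ge-\frac12$, the Girsanov theorem gives $\E[\Theta^{-s-1}Z(dy)]\le C|\mu|^{-2s-2}\E[Z(dy)]$. Also $R=O(|\mu||y|^{-2})$ at infinity. So $\partial\eta_\eps$ contributes at most $C_t|\mu|^{-2s-1}(\eps^{2-\gamma^2}+\eps)$ to \eqref{err}. We choose $\eps=\eps(t)\to0$ so that this tends to $0$ with $t$.

By Cauchy--Schwarz, $\partial\chi_t$ contributes at most $C\,\E[\Theta^{-s-1/2}T^{1/2}]$, where $T=\int\chi\tau_t^2dZ$. Lemma \ref{upper} shows that $\tau_1\in L^2(Z)$, so $T\to0$ almost surely as $t\to0$. For domination, put $\mu_*=\min_k|\mu_k|$ and note that
\[
\tau_t\le\tau_1\le C\mu_*^{-1}\big(|R|+|\mu|(1+|y|^2)^{-1}\big).
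\]
With $Z_*=\int(1+|y|^2)^{-2}dZ$, which has finite mean, we obtain
\[
\Theta^{-s-1/2}T^{1/2}\le C\mu_*^{-1}|\mu|^{-2s}\big(\Lambda^{-s}+\Lambda^{-s-1/2}Z_*^{1/2}\big).
\]
The random factor is integrable. The function $\mu_*^{-1}|\mu|^{-2s}$ is locally integrable on $\Pi$, since $2s+1<2(m-1)$. Thus $(\mathcal DH_\chi)\delta_\Pi\to0$ as tempered distributions. By dominated convergence $H_\chi\delta_\Pi\to H_1\delta_\Pi$, and the proof is complete.
\end{proof}

\subsection{How the chaos measures transform}
We return to general $r$, assume \eqref{S1}, and fix $i$ and $g\in SL_2(\C)$. Let $\phi^\perp$ be the component of $\phi$ orthogonal to $e_i$, and let
\[
w(y)=n_{i,i+1}(z_1)+\xi_i(K_{z_1,y}).
\]
The measure \eqref{field} is a product of a measure for $\phi^\perp$ and a measure for $\ps{e_i,\phi}$. Since $\ps{Q,e_i}=\gamma$, the second factor together with $w$ is the rank one model with parameters $\nu_{k,i}$. Its exponent $s=\frac12\sum_k\nu_{k,i}-1$ may have either sign.

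Let $|\beta|<2$ and $\ps{\beta,e_i}<\gamma$. By \eqref{palm} and Lemma \ref{upper}, $w(y)$ is defined for $V_\beta$-almost every $y$. We can thus form the measure
\[
\Gamma_\beta(dy,dx)=V_\beta(dy)\,\delta_{w(y)}(dx).
\]
Let $g\Gamma_\beta$ be the image of $|g'(x)|^{\ps{\beta,e_i}/\gamma}\Gamma_\beta$ under $(y,x)\mapsto(y,g(x))$.

Let $\varpi$ consist of $\phi^\perp$, the values $w(z_k)$, and the function $w$ up to Lebesgue null sets. Let $\mathbf m$ be its law, with $w(z_1)$ distributed by Lebesgue measure. Define $g\varpi$ by replacing $w$ with $g(w)$, and set $J=\prod_k|g'(w(z_k))|^{\nu_{k,i}}$. We call $\mathbf m$ \emph{covariant} if $\int J\,F(g\varpi)\,d\mathbf m=\int F\,d\mathbf m$ for all $F\ge0$.

\begin{lemma}\label{meas}
The field $\phi$ and the measures $\Gamma_\beta$ coincide almost everywhere with measurable functions of $\varpi$. In particular $\mathbf m$ is $\sigma$-finite.
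\end{lemma}

\begin{proof}
Work away from the marked points, at fixed $c$. Summing the half-moment bound of (A1) over dyadic annuli shows that $\E[(\int_{|y-z|<\eps}|y-z|^{-2}M_i(dy))^{1/2}]$ is locally bounded in $z$. So $z\mapsto\|K_{z_1,z}\|_{L^2(M_i)}$ is almost surely locally integrable. Fubini's theorem then gives $\int w\,\bar\partial h\,d^2z=-\pi\xi_i(h)$ for every test function $h$.

Take smooth real partitions $\sum_lh_l^2=1$ with bounded overlap and vanishing mesh. As $M_i$ has no atoms, $\sum_l|\xi_i(hh_l)|^2\to\int|h|^2dM_i$ in probability. Hence $w$ determines $M_i$, and then $\ps{e_i,\phi}$ by (A4). Since test functions are dense in $L^2(M_i)$, all the Wiener integrals of $\xi_i$ are determined too.
\end{proof}

The next argument identifies a chaos measure through its rooted measure, an idea used systematically in \cite{Sh}.

\begin{proposition}\label{transf}
The measure $\mathbf m$ is covariant. Moreover, $\Gamma_{\gamma e_j}(g\varpi)=g\Gamma_{\gamma e_j}(\varpi)$ almost everywhere for all $j\ne i$.
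\end{proposition}

\begin{proof}
Suppose first that $s>0$. Apply Proposition \ref{rankone} with additional marked points of weight zero, and integrate over their positions. This gives the covariance identity for the product of a function in $C_c(\C^m)$ of the $w(z_k)$ with any monomial in variables $\int h(y,w(y))d^2y$, where $h$ is bounded and compactly supported in $y$. These variables are bounded and determine $w$, and the rank one measure is finite when the $w(z_k)$ are bounded. So $\mathbf m$ is covariant. This step only uses the bounds $\nu_{k,i}<1$ for our fixed $i$.

In general, let $\beta=\gamma e_i/4$ and choose $L$ with $s+L/4>\frac12$. An insertion of weight $\beta$ raises $s$ by $\frac14$, and one of weight $\gamma e_j$, $j\neq i$, lowers it by at most $\frac12$. Let $\beta'$ be any of these weights. By \eqref{palm} and the first case, the two measures
\[
\mathbf m'=\mathbf m(d\varpi)\,\Gamma_\beta(\varpi)^{\otimes L}\qquad\text{and}\qquad\mathbf m'\otimes\Gamma_{\beta'}(\varpi)
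\]
are covariant, when $J$ is enlarged to include the factors of the new points. Write $J'$ for the factor attached to $\mathbf m'$. For all $F,h\ge0$, using first one covariance and then the other,
\[
\int J'\,(F\circ g)\;(g\Gamma_{\beta'}(\varpi))(h)\,d\mathbf m'=\int F\;\Gamma_{\beta'}(\varpi)(h)\,d\mathbf m'=\int J'\,(F\circ g)\;\Gamma_{\beta'}(g\varpi)(h)\,d\mathbf m'.
\]
Since $g$ acts invertibly and $\mathbf m'$ is $\sigma$-finite, $\Gamma_{\beta'}(g\varpi)=g\Gamma_{\beta'}(\varpi)$ holds $\mathbf m'$-almost everywhere. It then holds $\mathbf m$-almost everywhere, because $\Gamma_\beta\ne0$.

Finally, let $D$ be a closed disc avoiding the marked points. Apply the covariance of $\mathbf m'$ to the function $F(\varpi)\prod_{l\le L}(\mathbf 1_D(y_l)/V_\beta(D))$ and use the case $\beta'=\beta$. The extra variables integrate to one on both sides, which leaves the covariance of $\mathbf m$.
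\end{proof}

\subsection{Proof of item 3}
Embed $g$ in the rows and columns $i,i+1$, and let $\ell(x)=1+xE_i$. Write $n(z_1)=n_0\,\ell(w(z_1))$, with $n_0$ in the subgroup $\Nr_i=\{n\in\Nr:n_{i,i+1}=0\}$. The Haar measure of $\Nr$ factorises accordingly. Conjugation by $g$ preserves $\Nr_i$ and its Haar measure.

In \eqref{U} we integrate against $\xi_i$ first. The kernel is the product of $K_{y_{i-1},y_{i+1}}(y_i)$ and of the kernel with $y_i$ omitted, and $\xi_i(K_{y,y'})=w(y')-w(y)$. It follows that, for $k\ge2$,
\begin{equation}\label{parab}
n(z_k)=n_0\Big(\sum_{l\ge0}\ \sum_{\substack{j_1<\dots<j_l\\ \text{all}\,\ne\, i}}\int K_{z_1,z_k}(y_1,\dots,y_l)\,\zeta_{j_1}(dy_1)\cdots\zeta_{j_l}(dy_l)\Big)\ell(w(z_k)),
\end{equation}
where $\zeta_j(dy)=\ell(w(y))E_j\ell(w(y))^{-1}\xi_j(dy)$. To check this, multiply on the left by $n(z_1)^{-1}$ and expand each factor $\ell(w(y))^{-1}\ell(w(y'))=1+(w(y')-w(y))E_i$. The only non-zero words in the $E_j$ are $E_aE_{a+1}\cdots E_{b-1}$, and each of them occurs once.

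By \eqref{parab}, the conditional law of $(n(z_k))_k$ given $\varpi$ depends only on the $w(z_k)$ and on the measures $\Gamma_{\gamma e_j}$, $j\ne i$. Now, with $\kappa=g_{21}x+g_{22}$,
\[
g\,\ell(x)=\ell(g(x))\,b(x),\qquad b(x)=\begin{pmatrix}\kappa^{-1}&0\\ g_{21}&\kappa\end{pmatrix},\qquad
b(x)E_jb(x)^{-1}=\kappa^{-\ps{e_i,e_j}}E_j\quad(j\ne i).
\]
Therefore $g\,n(z_k)=\tilde n_k\,b(w(z_k))$, where $\tilde n_k$ is given by \eqref{parab} with $n_0$, $w$ and $\xi_j$ replaced by
\[
gn_0g^{-1},\qquad g(w),\qquad\tilde\xi_j=(g_{21}w+g_{22})^{-\ps{e_i,e_j}}\xi_j .
\]
Given $\varpi$, the $\tilde\xi_j$ are independent white noises of intensities $|g'(w)|^{\ps{e_i,e_j}}M_j$. By Proposition \ref{transf}, the conditional law of $(\tilde n_k)_k$ given $\varpi$ is thus the conditional law of $(n(z_k))_k$ evaluated at $g\varpi$.

If $f$ has weight $\bm\alpha$, then $f^g((n(z_k))_k)=J\,f((\tilde n_k)_k)$. The covariance of $\mathbf m$ now gives $\ps{f^g}_{\bm z,\bm\alpha}=\ps{f}_{\bm z,\bm\alpha}$. As $i$ was arbitrary, item 3 is proved. \qed

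\section{The Knizhnik--Zamolodchikov equations}

We first derive the equation for one particular vector and a restricted range of weights, where it comes from an identity for each realisation of the field. The global symmetry extends it to all vectors, and analyticity to all weights. Let $\mathcal S$ be the convex open set of weights satisfying \eqref{S1} and \eqref{S2}. It is empty unless $m\ge3$.

\subsection{Analyticity in the weights}
The following proof adapts an argument of \cite{KRV2}.

\begin{lemma}\label{anal}
For $f\in C_c^\infty(\Nr^m)$, the function $\bm\alpha\mapsto\ps{f}_{\bm z,\bm\alpha}$ extends holomorphically to a complex neighbourhood of $\mathcal S$. The neighbourhood and the local bounds are locally uniform in $\bm z$.
\end{lemma}

\begin{proof}
For large $t$, let $f_t$ be the value of $f((n(z_k))_k)$ when the noises are switched off in the discs $B(z_k,e^{-t})$, and let $f_\infty$ be the original value. Consider the integrand of the $dc$ integral in $\mathbf E|f_t-f_\infty|$. It is at most $Ce^{-\theta|c|}$, by the proof of \eqref{cint}. It is also at most $Ce^{C|c|-\theta t}$, by Lemma \ref{upper} and because $f$ is bounded and Lipschitz. Interpolating, we get $\mathbf E|f_t-f_\infty|\le Ce^{-\theta t}$, locally uniformly on $\mathcal S$.

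Let $X_k$ and $u_k$ be the averages of $X$ and $u$ on $\partial B(z_k,e^{-t})$. Outside that disc, the covariance of $X(y)$ with $X_k$ is $u(y)-\ln|y-z_k|+u_k$. So if $F$ only depends on $\phi$ outside the discs,
\[
\mathbf E_{\bm z,\bm\alpha}[F]=\prod_{k<l}|z_k-z_l|^{-\ps{\alpha_k,\alpha_l}}\int e^{\gamma\ps{\bm s,c+\sum_ku_k\alpha_k}}\,\E\big[:\!e^{\sum_k\ps{\alpha_k,X_k}}\!:F(X+c-2Qu)\big]dc .
\]
The weight multiplying $F$ is entire in $\bm\alpha$. Its modulus is at most $e^{Ct|\mathrm{Im}\,\bm\alpha|^2}$ times its value at $\mathrm{Re}\,\bm\alpha$. Hence $\mathbf E[f_t]$ is holomorphic for $\mathrm{Re}\,\bm\alpha\in\mathcal S$, and
\[
|\mathbf E[f_{t+1}-f_t]|\le Ce^{(C|\mathrm{Im}\,\bm\alpha|^2-\theta)t}.
\]
The telescoping series converges uniformly near each point of $\mathcal S$.
\end{proof}

\subsection{Proof of item 4}
Suppose that $m=3$. By item 2, $\ps{f}$ is proportional to the product over $k<l$ of $|z_k-z_l|^{2(\Delta_{\alpha_j}-\Delta_{\alpha_k}-\Delta_{\alpha_l})}$, where $j$ is the third index. By item 3, $2\ps{\Omega_{kl}f}=\ps{(\Omega_{jj}-\Omega_{kk}-\Omega_{ll})f}$. The KZ equations follow from the value of the Casimir.

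Now let $m\ge4$. By symmetry we may take $k=1$. Move $z_1$ along a segment $z(t)=z_1+t\dot z$, $t\in[0,1]$, avoiding the other marked points. Write $\ps{\cdot}_t$ for the corresponding correlation function, and set
\[
\mathcal R(f)=\ps{f}_1-\ps{f}_0+\frac{\gamma^2}2\sum_{l\ge2}\int_0^1\Big(\frac{\dot z\,\ps{\Omega_{1l}f}_t}{z(t)-z_l}+\frac{\bar{\dot z}\,\ps{\bar\Omega_{1l}f}_t}{\overline{z(t)}-\bar z_l}\Big)dt .
\]
It is enough to show that $\mathcal R=0$. Since correlation functions are locally bounded, this gives their continuity in $\bm z$, then the KZ equations, and then smoothness by iteration.

Assume at first that $\nu_{1,i}<-\frac12$ for all $i$, and put $\lambda=\alpha_1/\gamma$. Let $D_i(g)$ be the minor of $g$ on its last $r+1-i$ rows and columns. The function
\[
\mathbf 1=\prod_i|D_i|^{-2\nu_{1,i}}
\]
has weight $\alpha_1$, is $C^1$ on $\Gr$, and equals $1$ on $\Nr$. For $x\in\Nr$ we have $(A\mathbf 1)(x)=\mathrm{tr}(Ax\lambda x^{-1})$. Let $F$ be a smooth function of the last $m-1$ variables. At a point $(x_k)\in\Nr^m$, with $B=x_1\lambda x_1^{-1}$, we obtain
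\begin{equation}\label{Om}
\Omega_{1l}(\mathbf 1\otimes F)=B^{(l)}F=\gamma^{-2}\ps{\alpha_1,\alpha_l}F+\partial_lF[Bx_l-x_l\lambda],
\end{equation}
where $\partial_lF$ is the holomorphic differential in $x_l$.

\emph{Step 1: $\mathcal R(\mathbf 1\otimes F)=0$ for $F\in C_c^\infty(\Nr^{m-1})$.} By \eqref{Mi} we can realise the noises for all $t$ at once, as
\[
\xi_i^t=(y-z(t))^{-\gamma^2\nu_{1,i}/2}\,\xi_i^\circ ,
\]
with $\xi_i^\circ$ independent of $t$. For each $y$ off the segment we choose a branch of the power that is continuous in $t$. The phase does not affect the law, and the segment almost surely carries no mass.

Let $p=z_2$ and $q=z_l$, $l\ge3$. Differentiating in $t$ multiplies the kernel of $U^t_{ab}(p,q)$ by $\dot z\frac{\gamma^2}2\sum_j\nu_{1,j}v(y_j)$, where $v(y)=1/(y-z(t))$. The squared norm of this derivative, integrated over $t$, is at most
\[
C\sum_j\int|K_{p,q}|^2(1+h(y_j))\prod_iM_i'(dy_i).
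\]
Here the $M_i'$ are the intensities without the first insertion, and $h(y)=\int_0^1|y-z(t)|^{\gamma^2/2-2}dt$ is restricted to a neighbourhood of the segment. Since $h$ is integrable, this bound is almost surely finite by Lemma \ref{upper}. So $U^t(p,q)$ has an absolutely continuous version.

We have $\nu_{1,j}=\lambda^j-\lambda^{j+1}$. Summation by parts and \eqref{split} show that the derivative of $U^t(p,q)$ is $\dot z$ times
\begin{equation}\label{schl}
\frac{\gamma^2}2\Big(v(p)\,\lambda U(p,q)-v(q)\,U(p,q)\lambda+(v(q)-v(p))\,U(p,z(t))\,\lambda\,U(z(t),q)\Big).
\end{equation}
This is a deformation equation of Schlesinger type; see \cite{Re} for the classical link between such equations and the KZ system.

Put the Haar measure on $x_2=n(z_2)$. Set $x_1=x_2U(z_2,z(t))$, $x_l=x_2U(z_2,z_l)$ and
\[
W_l=\frac{\gamma^2}2\,\frac{Bx_l-x_l\lambda}{z_l-z(t)},\qquad l\ge2 .
\]
Then \eqref{schl} says that $\frac{d}{dt}x_l=\dot z\,(W_l-W_2x_2^{-1}x_l)$. The second term is the effect of moving $x_2$ along the vector field $W_2$. This vector field is left invariant, because $x_2^{-1}W_2$ is strictly upper triangular and does not depend on $x_2$. Its contribution therefore vanishes on integrating over $x_2$, and
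\[
\frac d{dt}\int F\,dx_2=\int\sum_{l\ge2}\big(\dot z\,\partial_lF[W_l]+\bar{\dot z}\,\bar\partial_lF[\overline{W_l}]\big)dx_2 .
\]
Integrate over $t$, $c$, $X$ and the noises. Fubini's theorem applies by \eqref{Om} and item 1, because $\mathbf 1\otimes F$ and its images under $\Omega_{1l}$ and $\bar\Omega_{1l}$ are continuous functions of weight $\bm\alpha$. The derivative of the prefactor in \eqref{field} supplies the remaining term of \eqref{Om}. We obtain $\mathcal R(\mathbf 1\otimes F)=0$.

\emph{Step 2: all smooth $F$.} Let $\Xi_i(g)$ be the wedge product of the last $r+1-i$ columns of $g$. Then $\delta_i=|D_i|^2/|\Xi_i|^2\in[0,1]$ is a smooth function on $\Gr/\Br$, and $\Nr$ is the set where all the $\delta_i$ are positive. An upper triangular matrix $B$ acts on $D_i$ by a scalar, so $|B\ln\delta_i|\le C|B|$ on $\Nr$.

Let $\eta\in C_c^\infty(\mathbb R)$ with $\eta(0)=1$, and apply Step 1 to $F\prod_{i,\,l\ge2}\eta(L^{-1}\ln\delta_i(x_l))$. The terms in which the cut-off is differentiated are bounded by
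\[
\frac CL\int_0^1\sum_A\ps{|A\mathbf 1|\otimes|F|}_t\,dt=O(L^{-1}),
\]
where $A$ runs over a basis. Letting $L\to\infty$ gives $\mathcal R(\mathbf 1\otimes F)=0$ for every smooth $F$ of weight $(\alpha_2,\dots,\alpha_m)$.

\emph{Step 3: all vectors.} By item 3, $\mathcal R(f^g)=\mathcal R(f)$. Hence $\mathcal R(\mathbf 1^g\otimes F)=0$ for all $g$ and $F$. Consider the set of $f_1\in I_{\alpha_1}$ such that $\mathcal R(f_1\otimes F)=0$ for all $F$. It is a closed invariant subspace. It is non-zero, since it contains the averages of $\mathbf 1^g$ against test functions on $\Gr$. If no $\lambda^a-\lambda^b$, $a\ne b$, is an integer, it is therefore all of $I_{\alpha_1}$. By density of tensor products, $\mathcal R=0$ for such weights.

\emph{Step 4: all weights.} As $m\ge4$, the point $\alpha_1=-\frac35Q$, $\alpha_2=\dots=\alpha_m=\frac9{10}Q$ belongs to $\mathcal S$. We have shown that $\mathcal R=0$ on a dense subset of a neighbourhood of this point. For $f\in C_c^\infty(\Nr^m)$, the functions $\Omega_{1l}f$ and $\bar\Omega_{1l}f$ are polynomials in $\bm\alpha$ with coefficients in $C_c^\infty(\Nr^m)$. By Lemma \ref{anal}, $\mathcal R(f)$ is analytic on the connected set $\mathcal S$, so it vanishes there. Property (P) and item 3 extend this to all smooth $f$. \qed

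\section{Two moment bounds}\label{sec:mom}

We now prove the two estimates used above. In this section $c=0$, and all constants are locally uniform in $(\bm z,\bm\alpha)$.

\begin{lemma}\label{upper}
Let $a<b$ and assume that $\nu_{k,j}<1$ for all $k$ and all $a\le j<b$. Let $p\ne q$ be marked points. For $t\ge0$, let $\Sigma_t$ be the integral of $|K_{p,q}|^2$ against $M_a\otimes\dots\otimes M_{b-1}$ over the set where some variable is at chordal distance at most $e^{-t}$ from a marked point. (Thus $\Sigma_0$ is the whole integral.) There exist $\theta\in(0,1)$ and $\theta'>0$ such that
\[
\E[\Sigma_t^\theta]\le Ce^{-\theta't}.
\]
The same holds if one of the $M_j$ is multiplied by $1+h$, where $h\ge0$ is integrable and has compact support avoiding the marked points.
\end{lemma}

\begin{proof}
Let $\mathrm v(dy)=(1+|y|^2)^{-2}d^2y$, $y_{a-1}=p$ and $y_b=q$. Then
\[
|K_{p,q}|^2\prod_jd^2y_j=d(p,q)^2\prod_{j=a}^bd(y_{j-1},y_j)^{-2}\prod_j\mathrm v(dy_j).
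\]
Fix a large integer $t_0$ and cut the sphere into cells. For integers $t\ge t_0$, the annulus $\{e^{-t-1}<d(\cdot,z_k)\le e^{-t}\}$ is a cell of depth $t$ around $z_k$. The rest of the sphere is a single cell of depth $0$. For two cells, let $A\wedge A'$ be the smaller of their depths if they lie around the same point, and $0$ otherwise. If $A$ has depth $t$, then uniformly in $y'\in A'$,
\begin{equation}\label{cells}
\int_Ad(y,y')^{\gamma^2-2}\,\mathrm v(dy)\le Ce^{-2t+(2-\gamma^2)A\wedge A'},\qquad
\frac1{\mathrm v(A)}\int_AG(y,y')\,\mathrm v(dy)=A\wedge A'+O(1).
\end{equation}

Fix cells $A_a,\dots,A_{b-1}$ of depths $t_j$, lying around $z_{k_j}$ when $t_j>0$. Regard $A_{a-1}=\{p\}$ and $A_b=\{q\}$ as cells of infinite depth, and put $\tau_j=A_{j-1}\wedge A_j$ and $T=\sum_{j=a}^{b-1}t_j$. Since $p\ne q$, some $\tau_{j_0}$ vanishes. Using $\tau_j\le t_j$ for $j<j_0$ and $\tau_j\le t_{j-1}$ for $j>j_0$, we get
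\begin{equation}\label{tau}
\sum_{j=a}^b\tau_j\le T .
\end{equation}

Let $\Sigma_A$ be the integral over $\prod_jA_j$. Let $S=\gamma\sum_j\ps{e_j,X(A_j)}$, where $X(A)$ is the $\mathrm v$-average of $X$ on $A$. By \eqref{cells},
\[
\tfrac12\mathrm{Var}(S)=\gamma^2\Big(T-\sum_{a<j<b}\tau_j\Big)+O(1),
\]
and for $y_j\in A_j$ the covariance of $S$ with $\gamma\sum_j\ps{e_j,X(y_j)}$ is $\mathrm{Var}(S)+O(1)$.

We compute $\E[\Sigma_Ae^{-S}]$ with the Girsanov theorem. The weight $e^{-S}$ contributes $e^{-\mathrm{Var}(S)/2+O(1)}$. The insertions contribute $O(1)\prod_je^{\gamma^2\nu_{k_j,j}t_j}$. Because $\ps{e_{j-1},e_j}=-1$, the Wick exponentials contribute a constant times $\prod_{a<j<b}d(y_{j-1},y_j)^{\gamma^2}$. The two extreme factors of the kernel are $O(e^{2\tau_a})$ and $O(e^{2\tau_b})$. Integrating the variables one after the other with \eqref{cells}, we obtain
\[
\E[\Sigma_Ae^{-S}]\le C\exp\Big(-\gamma^2\sum_j(1-\nu_{k_j,j})t_j+2\sum_{j=a}^b\tau_j-2T\Big)\le Ce^{-\theta_0T}
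\]
for some $\theta_0>0$, by \eqref{tau}. For $\theta\le\frac12$, H\"older's inequality gives
\[
\E[\Sigma_A^\theta]\le\E[\Sigma_Ae^{-S}]^\theta\;\E[e^{\theta S/(1-\theta)}]^{1-\theta}\le Ce^{-\theta\theta_0T+C\theta^2T}.
\]
Take $\theta$ small and sum over the cells, using the subadditivity of $x\mapsto x^\theta$. Only the cells with $T\ge t-t_0$ contribute to $\Sigma_t$, and the bound follows.

If there is a weight $h(y_j)$, choose $t_0$ so that $h$ is supported in the cell of depth $0$. Then integrate the variables from both ends of the chain towards $y_j$, and $y_j$ last.
\end{proof}

\begin{lemma}\label{lower}
Assume \eqref{S1}. The family $(Y_{ab})_{a<b}$ has an absolutely continuous law. For every $\eta\in(0,1)$, every set $P$ of pairs $a<b$ and all $\delta_{ab}>0$,
\[
\Pb\big(|Y_{ab}|\le\delta_{ab}\text{ for all }(a,b)\in P\big)\le C_\eta\prod_{(a,b)\in P}\delta_{ab}^{2(m-1)(1-\eta)} .
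\]
The bound is uniform if the noises are switched off on a deterministic set disjoint from a fixed open disc $D$.
\end{lemma}

\begin{proof}
Order the pairs by increasing $b$, then by decreasing $a$. Let $\mathcal F_{ab}$ be generated by $X$, $\xi_1,\dots,\xi_{b-2}$ and the $Y_{a'b}$ with $a<a'<b$. These $\sigma$-fields increase, and each $Y_{ab}$ is measurable for the later ones. By \eqref{U},
\[
U_{ab}(z_1,z_k)=\xi_{b-1}\big(K_{z_1,z_k}\,U_{a,b-1}(z_1,\cdot)\big).
\]
For $\mu\in\C^{m-1}$ put $K_\mu=\sum_{k\ge2}\mu_kK_{z_1,z_k}$. Let $\mathrm d(\mu)$ be the distance in $L^2(M_{b-1})$ from $K_\mu U_{a,b-1}(z_1,\cdot)$ to the span of the functions
\begin{equation}\label{span}
K_{z_1,z_k}\,U_{a',b-1}(z_1,\cdot),\qquad a<a'<b,\quad k\ge2 .
\end{equation}
Given $\mathcal F_{ab}$, the vector $Y_{ab}$ is a complex Gaussian whose covariance has smallest eigenvalue $\Lambda_{ab}=\min_{|\mu|=1}\mathrm d(\mu)^2$.

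We claim that $\Lambda_{ab}$ has all negative moments, provided $\nu_{k,j}<1$ for all $k$ and $a\le j<b$. The claim gives absolute continuity. Moreover, successive conditioning gives
\[
\E\Big[\prod_P\Lambda_{ab}^{m-1}\mathbf 1_{|Y_{ab}|\le\delta_{ab}}\Big]\le C\prod_P\delta_{ab}^{2(m-1)},
\]
and the lemma then follows from the claim and H\"older's inequality.

We prove the claim by induction on $b-a$, for all sets of marked points at once. Write $M=M_{b-1}$. Fix $L>rm$, and $L+m$ disjoint closed discs in $D$ avoiding the marked points. For $|\mu|=1$ the function $K_\mu$ has fewer than $m$ zeros. By compactness, $|K_\mu|\ge c_L>0$ on $L$ of these discs, say $B_1,\dots,B_L$, with $c_L$ independent of $\mu$. If $b-a=1$, then $\Lambda_{ab}$ is at least $c_L^2$ times the smallest mass of the $L+m$ discs, and the claim follows from (A1).

Let $b-a\ge2$ and fix a unit vector $\mu$. Suppose that $\mathrm d(\mu)\le\eps^2$ and that $M(B_l)\ge2\eps$ for all $l$. By Markov's inequality, the difference between $K_\mu U_{a,b-1}(z_1,\cdot)$ and its projection on the span of \eqref{span} has squared modulus at most $\eps^3$ outside a set of mass at most $\eps$. Hence the following event $\mathcal E_{\bm y}$ occurs for a set of $\bm y\in\prod_lB_l$ of $M^{\otimes L}$-mass at least $\eps^L$: the vector
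\[
\big(K_\mu(y_l)\,U_{a,b-1}(z_1,y_l)\big)_{l\le L}
\]
lies within distance $(L\eps^3)^{1/2}$ of the subspace of $\C^L$ spanned by the values of the functions \eqref{span}. That subspace has dimension at most $rm$.

By Markov's inequality and the Girsanov theorem, the probability of this situation is at most $C_L\eps^{-L}\sup_{\bm y}\Pb_{\bm y}(\mathcal E_{\bm y})$. Up to bounded constant factors in the intensities, $\Pb_{\bm y}$ is the law with additional insertions of weight $\gamma e_{b-1}$ at the $y_l$. Since $\ps{e_{b-1},e_j}\le0$ for $j<b-1$, the induction hypothesis applies to the pair $(a,b-1)$ with these additional marked points. Given $\mathcal F_{a,b-1}$, the subspace is known and the vector is Gaussian with covariance at least $c_L^2\Lambda_{a,b-1}$. Thus $\Pb_{\bm y}(\mathcal E_{\bm y})\le C_L\eps^{3(L-rm)}$.

As $L$ is arbitrary and the $M(B_l)$ have all negative moments, we conclude that
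\[
\sup_{|\mu|=1}\Pb(\mathrm d(\mu)\le\eps^2)=O(\eps^R)\quad\text{for every }R.
\]
Finally, the Lipschitz constant of $\mu\mapsto\mathrm d(\mu)$ has a positive moment by Lemma \ref{upper}. It therefore exceeds $\eps^{-R'}$ with probability $O(\eps^{\theta R'})$. A net of the unit sphere with mesh $\eps^{R'+2}/2$ has polynomially many points. A union bound gives $\Pb(\Lambda_{ab}\le\eps^4/4)=O(\eps^{\theta R'})$ for every $R'$, which proves the claim.
\end{proof}

\section{Appendix}

We list the known results on GMC used in the text. The measure $M_i$ is the chaos of the scalar GFF $\ps{e_i,\phi}/\sqrt2$ with parameter $\sqrt2\gamma\in(0,2)$. The zero mode $c$ is fixed.

\begin{itemize}
\item[(A1)] (See \cite{RV}.) The measures $V_\beta$ have no atoms and charge every open set. The mass of a closed disc avoiding the marked points has all negative moments, and a moment of some order larger than one. The same holds uniformly for the approximations by mollified fields, which converge weakly in probability. Locally uniformly away from the marked points, $\E[M_i(B(z,\eps))^{1/2}]\le C\eps^{1+\gamma^2/4}$.
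\item[(A2)] (See \cite{DS}.) For a conformal map $\psi$, the $i$-th chaos measure of $\phi\circ\psi+(\gamma+\frac2\gamma)\rho\ln|\psi'|$ is almost surely the pull-back $\psi^*M_i$.
\item[(A3)] (See \cite{DKRV}.) Let $z$ be fixed and $\tau\ge2+\gamma^2$. Almost surely, $|y-z|^{-\tau}$ is not integrable near $z$ against $:\!e^{\gamma\ps{e_i,X(y)}}\!:d^2y$.
\item[(A4)] (See \cite{BSS}.) The sum of a Dirichlet GFF in a disc and a random continuous function is almost surely a measurable function of its subcritical chaos measure.
\end{itemize}

\end{document}
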